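\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}
\title{A Short Proof of the Structure Theorem\\ for Metrizable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{metrizable} if each of its consistent path systems consists of shortest paths for suitable positive edge lengths. Chudnovsky, Cizma and Linial proved that a $2$-connected metrizable graph with at least $11$ vertices and no compliant edges is $K_{2,n}$ or a subdivision of one of four small graphs. We give a short proof, with the same bound $11$. Two elementary arguments replace all the computer-generated certificates, and one argument about two-vertex cuts replaces the case analyses of disjoint cycles and of parallel paths.
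\end{abstract}

\section{Introduction}

Give the edges of a connected graph positive lengths in such a way that shortest paths are unique. These paths fit together: there is one for each pair of vertices, and every part of one of them is another. A family of paths with these two properties is a \emph{consistent path system}. In which graphs can every such family be turned into a family of shortest paths by a choice of lengths? These graphs are called \emph{metrizable}.

Cizma and Linial \cite{CL} raised this question. They proved that outerplanar graphs are metrizable and that large $3$-connected graphs are not. Chudnovsky, Cizma and Linial \cite{CCL} then found the general shape of a large metrizable graph (Theorem~\ref{thm:main} below). In \cite{CCL2} they followed the same plan, with a shorter preparatory lemma, for the variant in which shortest paths must be unique. More recently, Wang \cite{W} determined the metrizable theta graphs, and Liu, Zhang and Li \cite{LZL} gave a characterization and a recognition algorithm that take the theorem of \cite{CCL} as an input.

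The proof in \cite{CCL} first excludes two disjoint cycles, in three cases with further subcases. It then analyzes parallel paths and applies a theorem of Lov\'asz \cite{L}. It uses ten entries of a computer-generated list of non-metrizable graphs, each with its own certificate. It also uses results of \cite{CL} on non-planar graphs and on graphs containing a prism or a $5$-wheel. Here we reduce directly to subdivisions of $3$-connected graphs, and we prove all the non-metrizability that we need. We quote only Menger's theorem, the closure of metrizability under topological minors, and the $3$-connected case of Lov\'asz's theorem, which is due to Dirac \cite{D}.

\section{Preliminaries and Overview}

Graphs are finite and simple, and $|P|$ is the number of edges of a path $P$. A \emph{consistent path system} in a connected graph specifies one $uv$-path $P_{uv}=P_{vu}$ for each pair of vertices, so that every subpath of a specified path is also specified. (This is equivalent to the definition by intersections in \cite{CCL}.) We let $P_{vv}$ be the one-vertex path. A positive weight function on the edges \emph{induces} the system if every $P_{uv}$ is a shortest path, ties being allowed. The graph is \emph{metrizable} if all its consistent path systems are induced in this way.

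\begin{proposition}[\cite{CL}]\label{prop:minor}
If a metrizable graph has a subgraph that is a subdivision of a connected graph $F$, then $F$ is metrizable.
\end{proposition}

A path is \emph{flat} if it has at least two edges and its internal vertices have degree $2$ in the whole graph. An edge is \emph{compliant} if it joins the ends of a flat path. Vertices of degree at least $3$ are \emph{branch vertices}. An \emph{ear} of a subgraph $H$ is a path between two distinct vertices of $H$ with no edge and no internal vertex in $H$. In a $2$-connected graph, if $H$ has at least two vertices, then by Menger's theorem every vertex outside $H$ lies on an ear of $H$.

We write $W_k$ for the wheel with $k$ spokes, and $W_4'$ for $W_4$ with an edge added, that is, $K_5$ with an edge removed. Our goal is the following.

\begin{theorem}[Chudnovsky, Cizma and Linial \cite{CCL}]\label{thm:main}
Let $G$ be a $2$-connected metrizable graph with at least $11$ vertices and no compliant edges. Then $G=K_{2,n}$ with $n\ge4$, or $G$ is a subdivision of $K_{2,3}$, $K_4$, $W_4$ or $W_4'$.
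\end{theorem}

The main step is a reduction to the $3$-connected case.

\begin{theorem}\label{thm:reduction}
Under the same hypotheses, $G=K_{2,n}$ with $n\ge 4$, or $G$ is a subdivision of $K_{2,3}$ or of a $3$-connected graph.
\end{theorem}

The idea is that each side of a two-vertex cut is either a path or contains a small configuration called a halo. Two halos on opposite sides are so constrained that they leave room for only $10$ vertices, unless the graph is $K_{2,n}$. After this reduction, a vertex count eliminates each unwanted graph on Dirac's list.

The non-metrizable graphs that we use are not new. In the numbering of the arXiv version of \cite{CCL}, Lemma~\ref{lem:four} covers Graphs 3--8, and Lemma~\ref{lem:necklace} covers Graphs 1, 2, 10, 11, 13, 14 and 16. Our proofs isolate patterns common to the certificates given there. Halos and Lemma~\ref{lem:halo} come from \cite{CCL2}. Step~2 in the proof of Theorem~\ref{thm:reduction} condenses the ear arguments of Lemma~3.4 and Case~1 of \cite{CCL}. The reduction has the same form as that of Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT} for graphs with no $K_{2,4}$ minor.

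None of the graphs in Theorem~\ref{thm:main} has two disjoint cycles, so the theorem of \cite{CCL} on disjoint cycles now comes as a consequence. We also recover their corollary.

\begin{corollary}[\cite{CCL}]\label{cor:outer}
If $G$ is $2$-connected and metrizable and has at least $11$ vertices, then $G-h$ is outerplanar for some vertex $h$.
\end{corollary}

Section~3 contains the non-metrizability arguments and the lemma on halos. The two theorems and the corollary are proved in Section~4, and Section~5 poses two questions.

\section{Lemmas}

Call a graph $F$ \emph{taut} if every proper subdivision of $F$ is non-metrizable. By Proposition~\ref{prop:minor}, a subdivision of a taut graph $F$ inside a metrizable graph must be a copy of $F$ itself. Our first lemma derives tautness from forced ties. Its proof inserts what \cite{CL} calls a persistent edge.

\begin{lemma}\label{lem:tie}
Let $P_1,\dots,P_k$ belong to a consistent path system in $F$. For each $j$, let $Q_j$ be a path with the same ends as $P_j$ and no edge in common with it. Suppose that
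\begin{enumerate}[(a)]
\item every edge of $F$ lies on equally many of the $P_j$ and of the $Q_j$, and
\item every edge of $F$ is the first or last edge of some $Q_j$.
\end{enumerate}
Then $F$ is taut.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:minor} it suffices to consider the graph $F'$ obtained by placing one new vertex $m$ on an edge $e$. By (b), we may assume that $Q_1$ runs from $s$ to $t$ and begins with $e$. Regard the paths of $F$ as paths of $F'$, and define $P_{mv}$ for each old vertex $v$ as follows. If $P_{sv}$ contains $m$, then it begins with $sm$, and we remove this edge. Otherwise we add the edge $ms$ to $P_{sv}$. An old path through $m$ uses the edge $sm$, so any subpath of an old or new path that ends at $m$ is of one of these two kinds. Hence the extended system is consistent.

Suppose that $w$ induces it. Then $w(P_j)\le w(Q_j)$ for all $j$, and the two sides have the same sum by (a). Thus $w(P_1)=w(Q_1)$. Now $P_{mt}$ has weight $w(P_1)+w(sm)$, whereas the part of $Q_1$ from $m$ to $t$ has weight $w(Q_1)-w(sm)$. This is a contradiction.
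\end{proof}

Let $K_4^{Y}$ be $K_4$ with the three edges at one vertex subdivided once each. Let $K_4^{\Delta}$ be $K_4$ with the three edges of a triangle subdivided once each.

\begin{lemma}\label{lem:four}
The prism, $K_{3,3}$, $K_4^{Y}$ and $K_4^{\Delta}$ are taut.
\end{lemma}

\begin{proof}
Take indices modulo $3$. For each graph, use the two pairs $(P,Q)$ below and their images under the shift $i\mapsto i+1$, six pairs in all. (The paths for the prism appear in \cite[Section~3]{CL}.)
\[
\begin{array}{l|l|ll|ll}
 & \text{edges} & P & Q & P & Q\\ \hline
\text{prism} & a_ib_i,\ a_ia_{i+1},\ b_ib_{i+1} & a_0b_0b_1 & a_0a_1b_1 & b_0a_0a_1 & b_0b_1a_1\\
K_{3,3} & a_ib_i,\ a_ib_{i+1},\ b_ia_{i+1} & a_0b_0a_1 & a_0b_1a_1 & b_0a_0b_1 & b_0a_1b_1\\
K_4^{Y} & a_ib_i,\ a_ia_{i+1},\ b_ic & a_0b_0cb_1 & a_0a_1b_1 & b_0a_0a_1 & b_0cb_1a_1\\
K_4^{\Delta} & a_ib_i,\ a_ib_{i+1},\ b_ic & cb_0a_0 & cb_1a_0 & b_0a_2b_2a_1 & b_0a_0b_1a_1
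\end{array}
\]
In each graph, the set of subpaths of the six paths $P$ contains exactly one path for each pair of vertices, so it is a consistent path system. The edges form the three listed orbits under the shift. In each row, the two paths $P$ together use as many edges from each orbit as the two paths $Q$, and each orbit contains an end edge of a path $Q$. This gives (a) and (b) of Lemma~\ref{lem:tie}.
\end{proof}

We turn to two-vertex cuts. Following \cite{CCL2}, an \emph{$xy$-halo} consists of a cycle and two disjoint paths, its \emph{tails}, which run from $x$ and from $y$ to two non-consecutive vertices of the cycle and meet it nowhere else. A tail may be a single vertex.

A \emph{necklace} is the union of two $xy$-halos that have only $x$ and $y$ in common. We denote their cycles by $C_1,C_2$. The two tails at $x$ form a path $X$ from $x_1\in C_1$ to $x_2\in C_2$, and the two tails at $y$ form a path $Y$ from $y_1\in C_1$ to $y_2\in C_2$.

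\begin{lemma}\label{lem:necklace}
Every necklace $N$ in a metrizable graph has the following properties.
\begin{enumerate}[(1)]
\item $|X|=|Y|\le1$.
\item Each $C_i$ is a $4$-cycle, say $x_ia_iy_ib_i$.
\item Every ear of $N$ from $a_i$ to $b_i$ has length at most $2$.
\end{enumerate}
In particular, $K_{2,4}$ is taut.
\end{lemma}

\begin{proof}
Let $B$ be one of the following graphs.
\[
\begin{array}{l|l|l}
 & \text{graph} & \text{paths}\\ \hline
B_1 & \text{the $4$-cycle $xazb$ and the edge $zy$} & axb,\ xazy,\ bzy\\
B_2 & \text{the $5$-cycle $xqayb$} & aqxb,\ xby,\ qay\\
B_3 & \text{the $4$-cycle $xayb$ and the path $apqb$} & axb,\ xby,\ xbqp,\ yapq
\end{array}
\]
Take a new $4$-cycle $x'uy'v$. Form $B^0$ by identifying $x'$ with $x$ and $y'$ with $y$, and form $B^1$ by adding the edges $xx'$ and $yy'$ instead. We claim that $B^0$ and $B^1$ are non-metrizable.

The claim implies the lemma by Proposition~\ref{prop:minor}. Indeed, assume that $|X|\le|Y|$. Then $N$ is a subdivision of $B_1^0$ if $|X|=0<|Y|$, and of $B_1^1$ if $|X|\ge1$ and $|Y|\ge2$. This proves (1). With $\ell=|X|$, a failure of (2) gives a subdivision of $B_2^\ell$, and a failure of (3) gives a subdivision of $B_3^\ell$. Finally, a proper subdivision of $K_{2,4}$ is a necklace that violates (2).

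To prove the claim, note that the subpaths of the listed paths form a consistent path system in $B$, in which $P_{yt}$ avoids $x$ whenever $t\ne x$. Extend it to $B^\ell$ by the following paths and their subpaths:
\begin{enumerate}[(i)]
\item $ux'v$;
\item $uy'P_{yt}$ and $vy'P_{yt}$ for every vertex $t\ne x$ of $B$;
\item if $\ell=1$, also $xx'uy'$, $xx'v$, and $x'P_{xt}$ for every vertex $t$ of $B$.
\end{enumerate}
Since the paths in (ii) avoid $x$, each pair of vertices receives exactly one path, and the system is consistent. Suppose that some weight function induces it. Let $d$ be the resulting distance in $B^\ell$, and put $g(t)=d(t,x)-d(t,y)$.

We first find a vertex $s\ne x$ of $B$ with
\begin{equation}\label{eq:strict}
g(s)+g(b)<0. \tag{$*$}
\end{equation}
The path $P_{ab}$ passes through $x$, so
\[
d(a,x)+d(b,x)=d(a,b)\le d(a,y)+d(b,y),
\]
that is, $g(a)+g(b)\le0$. In $B_1$ the inequality is strict, because $P_{ay}$ and $P_{by}$ share the edge $zy$, and we take $s=a$. In $B_2$ we have $d(q,x)<d(a,x)$ and $d(q,y)>d(a,y)$. In $B_3$ we have
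\[
d(q,x)<d(p,x)\le d(p,a)+d(a,x),\qquad d(q,y)>d(p,y)=d(p,a)+d(a,y).
\]
In both of these cases $g(q)<g(a)$, and we take $s=q$.

Next, $d(x,x')\le d(y,y')$. For $\ell=0$ both sides vanish. For $\ell=1$, add the two inequalities
\begin{align*}
d(x,x')+d(x,y)&=d(x',y)\le d(x',y')+d(y,y'),\\
d(x,x')+d(x',y')&=d(x,y')\le d(x,y)+d(y,y'),
\end{align*}
in which the equalities come from (iii). Now (ii) gives
\[
d(u,y')+d(y',y)+d(y,s)=d(u,s)\le d(u,x')+d(x',x)+d(x,s),
\]
so $d(u,y')-d(u,x')\le g(s)$. In the same way $d(v,y')-d(v,x')\le g(b)$. Adding, and using \eqref{eq:strict} and (i), we obtain
\[
d(u,y')+d(v,y')<d(u,x')+d(v,x')=d(u,v).
\]
This contradicts the triangle inequality.
\end{proof}

The last lemma supplies halos. It is essentially Lemma~2.3 of \cite{CCL2}, whose argument we include for completeness. When $S$ is the vertex set of one or more components of $G-\{x,y\}$, let $G_S$ be the subgraph induced on $S\cup\{x,y\}$, with the edge $xy$ removed if it is present. If $G$ is $2$-connected, then every such component has a neighbor of $x$ and a neighbor of $y$, so $G_S$ contains an $xy$-path.

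\begin{lemma}\label{lem:halo}
Let $G$ be $2$-connected with no compliant edges, and let $S$ be the vertex set of a component of $G-\{x,y\}$. Then $G_S$ is a flat $xy$-path or contains an $xy$-halo.
\end{lemma}

\begin{proof}
Let $P=v_0\dots v_k$ be a longest $xy$-path in $G_S$. If a vertex of $S$ is not on $P$, take an ear of $P$ through it. This ear lies in $G_S$, so its ends are not consecutive on $P$, and together with $P$ it forms a halo. We may therefore assume that $P$ spans $G_S$.

If $G_S=P$, we are done. Otherwise choose a chord $v_iv_j$ of $P$ in $G_S$, with $j-i>0$ as small as possible. It is not compliant, so some $v_r$ with $i<r<j$ is an end of a chord $v_rv_s$. By minimality $s\notin[i,j]$, and by symmetry we may assume that $s>j$. The paths $v_i\dots v_rv_s$ and $v_iv_j\dots v_s$ form the cycle of a halo with tails $v_0\dots v_i$ and $v_s\dots v_k$.
\end{proof}

\section{Proof of the Main Results}

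We begin with the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\emph{Step 1: we may assume that no two vertices have five common neighbors.}
Suppose that the set $U$ of all common neighbors of $x$ and $y$ has size at least $5$. Let $K$ be the complete bipartite subgraph between $\{x,y\}$ and $U$. Any ear of $K$ other than the edge $xy$ extends, by edges of $K$, to an $xy$-path through at most two vertices of $U$. This path has length at least $3$, since all $xy$-paths of length $2$ lie in $K$. With three other vertices of $U$ it yields a proper subdivision of $K_{2,4}$, which is impossible. So $G$ is $K$ or $K+xy$. In the second case $xy$ would be compliant, and hence $G=K_{2,n}$ with $n\ge 5$.

\medskip\noindent
\emph{Step 2: if the components of $G-\{x,y\}$ are divided into two groups, with vertex sets $S_1$ and $S_2$, then $G_{S_1}$ and $G_{S_2}$ do not both contain an $xy$-halo.}
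Suppose that $L_i\subseteq G_{S_i}$ is such a halo for $i=1,2$. Then $N=L_1\cup L_2$ is a necklace, and we use the notation and properties (1)--(3) of Lemma~\ref{lem:necklace}.

We claim that every vertex $z$ outside $N$ is adjacent to two opposite vertices of $C_1$ or of $C_2$. Say $z\in S_i$, and take an ear $Q$ of $N$ through $z$. Its interior lies in $S_i$, so its ends lie in $L_i$. If the ends are $a_i$ and $b_i$, the claim follows from (3). Otherwise both ends lie on one of the two $xy$-paths of $L_i$, say $P$. They are not consecutive on $P$, since replacing an edge of $N$ by $Q$ gives a necklace that violates (1) or (2). Thus $P\cup Q$ is a halo, and $P\cup Q\cup L_{3-i}$ is a necklace. By (2), we have $|Q|=2$ and the ends of $Q$ are at distance $2$ on $P$. By (1) these ends are $x_i$ and $y_i$, because any other such pair would lengthen one of $X,Y$ and shorten the other. This proves the claim.

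If $|X|=|Y|=0$, then $N=K_{2,4}$. The opposite pairs $\{x,y\}$, $\{a_1,b_1\}$, $\{a_2,b_2\}$ already have $4$, $2$, $2$ common neighbors in $N$. By Step~1, the graph $G$ has at most $6+0+2+2=10$ vertices, a contradiction.

If $|X|=|Y|=1$, then $N$ has $8$ vertices and contains an $x_iy_i$-path $R_i$ of length $4$ through $C_{3-i}$. The pair $x_i,y_i$ has no common neighbor outside $N$, since with $C_i$ and $R_i$ this would give a proper subdivision of $K_{2,4}$. If $a_i,b_i$ had two common neighbors $z,z'$ outside $N$, then the cycles $a_izb_iz'$ and $C_i$, viewed as $a_ib_i$-halos, would form a necklace whose ear $R_i$ violates (3). So $G$ has at most $8+1+1=10$ vertices, again a contradiction.

\medskip\noindent
\emph{Step 3: conclusion.}
Any two components of $G-\{x,y\}$ together supply an $xy$-halo, namely the union of an $xy$-path through each. By Step~2 there are therefore at most three components. If there are three, then Step~2 and Lemma~\ref{lem:halo} show that each is the interior of a flat $xy$-path. Then $xy$ is not an edge, and $G$ is a subdivision of $K_{2,3}$. So assume that $G-\{x,y\}$ has at most two components for all $x,y$. By Step~2 and Lemma~\ref{lem:halo}, at most one of them contains a branch vertex of $G$.

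The graph $G$ is not a cycle, since the edges of a cycle are compliant. Suppressing its vertices of degree $2$ gives a multigraph $H$ of minimum degree at least $3$, which has no loops because $G$ is $2$-connected. Suppose that two edges of $H$ join $x$ and $y$. At least one of them comes from a flat path, so $xy\notin E(G)$ and both do. Their interiors are two components of $G-\{x,y\}$, and a third neighbor of $x$ lies in a third component, contrary to our assumption. Hence $H$ is simple, and so it has at least four vertices. Finally, if $\{x,y\}$ separated $H$, then two components of $G-\{x,y\}$ would contain branch vertices. Thus $H$ is $3$-connected.
\end{proof}

To identify $H$ we use the following classical result. Brown \cite{B} gives a short proof.

\begin{lemma}[Dirac \cite{D}]\label{lem:Dirac}
A $3$-connected graph without two vertex-disjoint cycles is $W_4'$, $K_5$, a wheel $W_k$ with $k\ge3$, or $K_{3,p}$ with $p\ge3$ and up to three edges added within the side of size $3$.
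\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction} we may assume that $G$ is a subdivision of a $3$-connected graph $H$. Recall that $K_{2,4}$ and the four graphs of Lemma~\ref{lem:four} are taut.

Suppose that $H$ has two disjoint cycles. By Menger's theorem three disjoint paths join them, so $G$ contains a subdivision of the prism, and hence the prism itself. Label it as in Lemma~\ref{lem:four}, and take an ear through a vertex outside it. If the ends of the ear are adjacent in the prism, we get a proper subdivision of the prism. Otherwise we may assume that they are $a_0$ and $b_1$. Then the ear and the paths $a_0b_0b_1$, $a_0a_1b_1$, $a_0a_2b_2b_1$ form a proper subdivision of $K_{2,4}$. Both are impossible, so Lemma~\ref{lem:Dirac} applies to $H$. Three possibilities must be excluded.

\medskip\noindent
\emph{$H=K_5$.} If an edge $xy$ is subdivided, then it and the six edges adjacent to it form a subdivision of $K_{2,4}$ in $G$. So $xy$ is subdivided only once, and those six edges are not subdivided. The subdivided edges thus form a matching, and $G$ has at most $7$ vertices.

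\medskip\noindent
\emph{$H$ is $K_{3,p}$, $p\ge3$, with up to three added edges.} Every edge of $K_{3,p}$ lies in a copy of $K_{3,3}$, so none is subdivided. Let the sides be $\{x,y,z\}$ and $\{u_1,\dots,u_p\}$. Since $K_{2,4}$ is taut, every $xy$-path in $G$ that avoids $u_1,u_2,u_3$ has length at most $2$. This rules out the path $xu_4zu_5y$, so $p\le4$. By symmetry it also shows that each added edge is subdivided at most once. Hence $G$ has at most $3+4+3=10$ vertices.

\medskip\noindent
\emph{$H=W_k$, $k\ge5$.} Let $C$ be the subdivided rim, with branch vertices $v_1,\dots,v_k$ in cyclic order. Suppose that some spoke is subdivided, say the one at $v_1$. Then $C$ and the spokes at $v_1,v_3,v_4$ form a subdivision of $K_4^Y$, which must have exactly $7$ vertices. So $C$ is a $5$-cycle, the spoke at $v_1$ is subdivided once, and those at $v_3,v_4$ are not subdivided. The same argument applies to every subdivided spoke, so $G$ has at most $6+3=9$ vertices. Therefore no spoke is subdivided, and $C$ has at least $10$ vertices. Choose the labels so that $v_5$ and $v_1$ are not adjacent in $G$: this is automatic if $k>5$, and if $k=5$ some rim edge is subdivided. Then $C$ and the spokes at $v_1,v_3,v_5$ form a proper subdivision of $K_4^\Delta$, which is impossible.

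\medskip
It follows that $H$ is $W_3=K_4$, $W_4$ or $W_4'$.
\end{proof}

The corollary is deduced as in \cite{CCL}, except that the tautness of $K_{2,4}$ suffices in the last step.

\begin{proof}[Proof of Corollary~\ref{cor:outer}]
We use two facts about an edge $xy$ joining the ends of a flat path $P$. First, deleting it from a $2$-connected graph other than a cycle preserves $2$-connectivity. Indeed, removing $x$ and $y$ leaves a component besides the interior of $P$, so $x$ and $y$ lie on a cycle that avoids the edge $xy$. Second, adding it to an outerplanar graph preserves outerplanarity: the outer face lies along one side of $P$, and we draw $xy$ along the other.

Delete compliant edges from $G$ one at a time, until the remaining graph $G_0$ is a cycle or has no compliant edges. In the first case $G$ is outerplanar. In the second, Theorem~\ref{thm:main} applies to $G_0$, and it suffices to find a branch vertex $h$ of $G_0$ with $G_0-h$ outerplanar. For such a vertex is internal to none of the flat paths used, so the deleted edges not incident with $h$ can be restored in reverse order.

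Unless $G_0$ is a subdivision of $W_4'$, deleting a vertex of maximum degree leaves at most one cycle, and we are done. In $W_4'$, consider the triangle formed by the vertices of degree $4$. If one of its edges is subdivided in $G_0$, then the other two are not, since $K_{2,4}$ is taut. Let $h$ be a vertex of this triangle opposite an unsubdivided edge. Then $G_0-h$ is a cycle with one chord and some pendant paths, which is outerplanar.
\end{proof}

\section{Open Questions}

We used two sources of non-metrizability: the forced ties of Lemma~\ref{lem:tie}, and the comparison across a two-vertex cut in Lemma~\ref{lem:necklace}. We do not know whether they are instances of one principle.

\begin{open}
Is there a single construction of path systems that accounts for all topologically minimal non-metrizable graphs?
\end{open}

The vertex in Corollary~\ref{cor:outer} is found only after the graph has been classified.

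\begin{open}
Can Corollary~\ref{cor:outer} be proved directly, without Theorem~\ref{thm:main} or Dirac's list?
\end{open}

\begin{thebibliography}{9}

\bibitem{B} W.~G. Brown, A new proof of a theorem of Dirac, \emph{Canad. Math. Bull.} 8 (1965).

\bibitem{CCL} M.~Chudnovsky, D.~Cizma and N.~Linial, The structure of metrizable graphs, \emph{Discrete Comput. Geom.} 75 (2026), 73--92; arXiv:2311.09364.

\bibitem{CCL2} M.~Chudnovsky, D.~Cizma and N.~Linial, Strictly metrizable graphs are minor-closed, arXiv:2501.08277 (2025).

\bibitem{CL} D.~Cizma and N.~Linial, Geodesic geometry on graphs, \emph{Discrete Comput. Geom.} 68 (2022), 298--347; arXiv:2007.13782.

\bibitem{D} G.~A. Dirac, Some results concerning the structure of graphs, \emph{Canad. Math. Bull.} 6 (1963), 183--210.

\bibitem{EMOT} M.~N. Ellingham, E.~A. Marshall, K.~Ozeki and S.~Tsuchiya, A characterization of $K_{2,4}$-minor-free graphs, \emph{SIAM J. Discrete Math.} 30 (2016); arXiv:1409.4632.

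\bibitem{LZL} Z.~Liu, W.~Zhang and X.~Li, Structural characterization and recognition of metrizable graphs, arXiv:2612.08585 (2026).

\bibitem{L} L.~Lov\'asz, On graphs not containing independent circuits (in Hungarian), \emph{Mat. Lapok} 16 (1965), 289--299.

\bibitem{W} G.~Wang, A complete classification of metrizable and strictly metrizable theta graphs, arXiv:2606.16357 (2026).

\end{thebibliography}
\end{document}
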